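\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}

\title[The $sl(3)$ Invariant for Virtual Knots by Symmetry]
{A Construction of the $sl(3)$ Invariant for Virtual Knots by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K12, 57K14}
\keywords{Knot, link, virtual knot, graph, Kuperberg bracket, confluence,
mutation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kauffman and Manturov that Kuperberg's
$sl(3)$ bracket extends to a graph-valued invariant of virtual links. The main
step is to show that removing bigons and quadrilaterals from an abstract graph
gives a unique result. We do this without listing the ways in which two such
cycles can overlap. Overlapping cycles of equal length are exchanged by an
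involution, and this involution fixes every forest to which their union can
reduce. One calculation remains, $[2]^2=[3]+1$, and it is a necessary condition
for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the graph-valued $sl(3)$ invariant of virtual links
due to Kauffman and Manturov \cite{KM}. To compute it, one expands a diagram into
trivalent graphs and removes circles, bigons and quadrilaterals by the rules of
Kuperberg \cite{Kup}, found independently by Jaeger \cite{Jae}. A non-planar graph
need not reduce to a scalar, and the graphs that survive become the variables of
the invariant. The construction is reviewed in \cite{KM2} and applied to classical
links in \cite{KrM}.

The difficulty is to show that the order of the reductions does not matter. The
proof in \cite{KM} follows Kuperberg's induction, an instance of Newman's diamond
lemma \cite{New}; see \cite{SW} for the general theory of such arguments for
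graphs. The induction leaves one to compare two reductions that overlap. In
\cite{KM} this is done one configuration at a time: two bigons, a bigon and a
quadrilateral, and three arrangements of two quadrilaterals, one of them
non-planar. A calculation is made for each, and the reader is asked to check that
the list is complete.

We keep the induction and do away with the list. When two overlapping cycles have
the same length, a symmetry shows that their reductions agree, \emph{without our
knowing what either reduction is}. The argument is the same for bigons and for
quadrilaterals, however many edges they share and whether or not the configuration
is planar. Only the overlap of a bigon with a quadrilateral needs a calculation.

There are precedents for the ingredients. Kuperberg compares adjacent faces by
reducing them to acyclic graphs and equating coefficients. Kauffman and Manturov,
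having computed the resolution of two quadrilaterals with a single common edge,
observe that it is symmetric. That a skein theory spanned by symmetric four-ended
tangles cannot detect Conway mutation is a familiar principle \cite{LM}. Our
contribution is to notice that every overlap of equal cycles falls under this
principle, so that none has to be identified or computed.

Section 2 fixes the definitions. Section 3 constructs the invariant and proves its
invariance. We include there the standard calculations for the Reidemeister moves,
for which \cite{KM} refers to \cite{Kup}, so the only outside result needed for the
main theorem is a list of generating oriented moves. Section 4 comments on the
scope of the argument.

\section{Basics of Virtual Knots and Webs}

\noindent{\bf Virtual Links.}
An oriented \emph{virtual link} is an oriented diagram with classical and virtual
crossings, taken up to the Reidemeister moves and the detour move \cite{VKT}. A
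detour redraws an arc that meets only virtual crossings, keeping its ends and
making all new crossings virtual. The \emph{virtualization move}, or $Z$-move,
replaces a classical crossing by one of the same sign flanked by two virtual
crossings. It reverses the cyclic order of the four half-edges at the crossing, and
keeps their orientations and the pairs of opposite half-edges. \emph{Free links}
are virtual links modulo virtualization and crossing switches. The \emph{writhe}
$wr(K)$ is the sum of the signs of the classical crossings of $K$.

By \cite[Theorem 1.2]{Pol}, every oriented Reidemeister move is a composite, inside
the disk where it takes place, of first moves, second moves, and the third move
$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ on positive braids.

\medskip
\noindent{\bf Webs.}
A \emph{web} is a finite oriented graph in which every vertex is a trivalent source
or a trivalent sink. We allow multiple edges, circles without vertices, and
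labelled free ends called \emph{legs}. Each leg is an \emph{input} or an
\emph{output}, according to its orientation. A web without legs is \emph{closed}.
Webs are taken up to isomorphism preserving orientations and labels. In particular,
there is no embedding and no cyclic order at a vertex.

The \emph{neighbourhood} of a subgraph $G$ is the web that consists of $G$ and one
leg for each further half-edge at a vertex of $G$. Thus an edge outside $G$ with
both ends in $G$ gives two legs.

\medskip
\noindent{\bf Reductions.}
A \emph{cycle} is a simple closed curve in a web, regardless of orientation.
Sources and sinks alternate along it, so its length is even. A cycle is
\emph{short} if it is a circle, a bigon or a quadrilateral, that is, if its length
is $0$, $2$ or $4$. Put
\[
\delta=[2]=A^3+A^{-3},\qquad d=[3]=A^6+1+A^{-6},
\]
so that
\begin{equation}\label{key}
\delta^2=d+1 .
\end{equation}
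For a short cycle $C$ of a web $\Gamma$, let $\Gamma/C$ be the linear combination
of webs obtained by replacing the neighbourhood of $C$ according to Kuperberg's
rules:
\begin{itemize}
\item a circle is replaced by the factor $d$;
\item a bigon is replaced by $\delta$ times an arc from its input to its output;
\item a quadrilateral is replaced by the sum of the two ways of joining its two
inputs to its two outputs by a pair of arcs.
\end{itemize}
To \emph{reduce} a linear combination is to apply a sequence of these replacements
to its terms. The rules are local, so a reduction of part of a web is also a
reduction of the whole. They also commute with relabelling the legs.

The \emph{size} of a web is its number of vertices plus its number of circles.
Every term of $\Gamma/C$ is smaller than $\Gamma$, because reducing a cycle of
length $2k>0$ removes $2k$ vertices and creates at most $k$ circles.

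\section{Construction of the Invariant}

Call a closed web \emph{irreducible} if it has no short cycle. Let
$t_1,t_2,\ldots$ be the nonempty connected irreducible webs, and put
\[
\M=\Z[A,A^{-1}][t_1,t_2,\ldots].
\]
We identify an irreducible web with the product of its components in $\M$. Maps
defined on webs are extended linearly.

\medskip
\noindent{\bf Statement 1.}
{\it There is a unique map $f$ from closed webs to $\M$ such that
$f(\Gamma)=\Gamma$ for irreducible $\Gamma$, and $f(\Gamma)=f(\Gamma/C)$ for every
short cycle $C$ of a closed web $\Gamma$. It takes disjoint unions to products.}

\begin{proof}
Uniqueness is clear, since reductions decrease size. If $f$ exists, it is
multiplicative, since the parts of a disjoint union can be reduced separately.

We define $f$ by induction on size, putting $f(\Gamma)=\Gamma$ if $\Gamma$ is
irreducible and $f(\Gamma)=f(\Gamma/C)$ otherwise. We must show that the choice of
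$C$ is immaterial. By induction, $f$ is unchanged by reductions of smaller webs. It
is therefore enough to prove the following.
\begin{quote}
\emph{If $C\ne D$ are short cycles of $\Gamma$, then $\Gamma/C$ and $\Gamma/D$
reduce to a common linear combination.}
\end{quote}
If $C$ and $D$ are disjoint, reduce both. Otherwise they share a vertex, and hence,
by trivalence, an edge $e$. By locality we may then replace $\Gamma$ by the
neighbourhood $T$ of $C\cup D$.

\smallskip
\emph{Different lengths.} Let $C$ be the bigon and $D$ the quadrilateral. The
second edge of $C$ joins an output of $D$ to an input of $D$, and $T$ has two legs.
Reducing $C$ turns $D$ into a bigon, so $T/C$ reduces to $\delta^2$ times an arc.
The two terms of $T/D$ are an arc with a circle and an arc alone, so $T/D$ reduces
to $d+1$ times an arc. These agree by \eqref{key}.

\smallskip
\emph{Equal lengths.} We make three observations.

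(a) \emph{An involution $\tau$ of $T$ exchanges $C$ and $D$.} Let
$\varphi\colon C\to D$ be the isomorphism of oriented graphs that fixes $e$. Each
cycle has at most one source and at most one sink off $e$, so $\varphi$ fixes every
common vertex. It also fixes every common edge, since distinct bigons share only
$e$, and an edge of a quadrilateral is determined by its ends. Hence $\varphi$ and
$\varphi^{-1}$ fit together into an involution of $C\cup D$. This extends to $T$,
permuting the inputs and permuting the outputs.

(b) \emph{$T$ has at most four legs, and if it has four, then $\tau$ acts on them
as a double transposition.} The union $C\cup D$ has at most six vertices, each
carrying at most one leg. The component of $C\cap D$ containing $e$ is a path. Its
two ends carry no leg, because $C$ and $D$ leave them along different edges. This
gives the bound. If there are four legs, then there are six vertices, $C\cap D=e$,
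and the legs are at the four vertices off $e$. All four are moved by $\tau$.

(c) \emph{$\tau$ fixes every web without cycles that has the same legs as $T$.} A
trivalent tree with $k$ vertices has $k+2$ legs. So a forest with at most three
legs is empty, an arc or a tripod, and it is unchanged by permuting inputs or
permuting outputs. A forest with four legs is a pair of arcs or a tree with two
vertices. Each of these is determined by the way it divides the legs into two
pairs, and a double transposition preserves all three such divisions.

Now the terms of $T/C$ have at most two vertices, so all their cycles are short.
Continuing to reduce, we therefore reach a linear combination $F$ of forests. Apply
$\tau$ to this sequence of reductions. By (a), $T/D=\tau(T/C)$ reduces to $\tau F$,
and $\tau F=F$ by (c).
\end{proof}

We can now describe the bracket. A classical crossing has two inputs and two
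outputs. Its \emph{oriented resolution} $I$ joins each input to the output that is
not opposite to it. Its \emph{unoriented resolution} $X$ consists of a sink
receiving both inputs, a source emitting both outputs, and an edge from the source
to the sink. Given an oriented virtual diagram $K$, let the strands pass through
each other at the virtual crossings, and replace each classical crossing of sign
$\varepsilon=\pm1$ by
\begin{equation}\label{cross}
A^{2\varepsilon}I-A^{-\varepsilon}X .
\end{equation}
The result is a linear combination of closed webs, the \emph{states} of $K$. Its
image under $f$ is the bracket $[[K]]\in\M$ of \cite{KM}.

\begin{theorem}[Kauffman--Manturov]\label{main}
The normalized bracket $A^{-8wr(K)}[[K]]$ is invariant under all classical and
virtual Reidemeister moves and under virtualization.
\end{theorem}

\begin{proof}
Detours and virtualization change neither the states, as abstract graphs, nor the
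signs of the crossings. For the classical moves, Statement 1 allows us to reduce
any short cycles we like inside the disk of the move. The equalities below are
reductions of this kind.

\smallskip
\emph{First move.} In a curl, $I$ becomes an arc with a circle and $X$ becomes a
bigon. The bracket is multiplied by
$A^{2\varepsilon}d-A^{-\varepsilon}\delta=A^{8\varepsilon}$, which the
normalization cancels. The remaining moves preserve the writhe.

\smallskip
\emph{Second move.} Put $q=A^3$, so that $\delta=q+q^{-1}$. On parallel strands,
write stacking as a product, with $I=1$. The two crossings are $A^{-1}(q-X)$ and
$A(q^{-1}-X)$, and the bigon rule gives $X^2=\delta X$. Their product, in either
order, is $1-\delta X+X^2=1$.

On antiparallel strands, let $J$ be the two uncrossed strands and $E$ the pair of
arcs that turn back. The region between the crossings becomes a circle in one
state, a bigon in two states, and a quadrilateral in the last. The sum is
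\[
dE-(q+q^{-1})\delta E+(E+J)=J
\]
by \eqref{key}.

\smallskip
\emph{Third move.} By the result quoted in Section 2, we need only the positive
braid relation. On three parallel strands, let $X_i$ be $X$ placed on strands $i$
and $i+1$. Let $Y$ consist of a sink receiving all three inputs and a source
emitting all three outputs. In $X_1X_2X_1$, the two vertices of $X_2$ and the inner
vertex of each $X_1$ form a quadrilateral. Reducing it gives $X_1X_2X_1=X_1+Y$.
Since $qX_1^2=(q^2+1)X_1$, we obtain
\[
(q-X_1)(q-X_2)(q-X_1)=q^3-q^2(X_1+X_2)+q(X_1X_2+X_2X_1)-Y .
\]
The same calculation holds with the indices $1$ and $2$ exchanged, and the right
side is unchanged by that exchange.
\end{proof}

As in \cite{KM}, the invariant has two immediate specializations.

\begin{corollary}
On classical links, $P(K)=A^{-8wr(K)}[[K]]$ is the $sl(3)$ specialization of the
Homflypt polynomial. In particular, if $[[K]]\notin\Z[A,A^{-1}]$, then $K$ is not
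classical.
\end{corollary}

\begin{proof}
Eliminating $X$ from \eqref{cross} gives
\[
q^3P(K_+)-q^{-3}P(K_-)=(q-q^{-1})P(K_0),
\]
and the unlink with $k$ components has value $d^k$. These conditions determine $P$
on classical links.
\end{proof}

\begin{corollary}
The values of $[[K]]$ at $A=1$ and at $A=-1$ are invariants of oriented free links.
\end{corollary}

\begin{proof}
At these values the normalizing factor is $1$, and \eqref{cross} does not depend on
$\varepsilon$.
\end{proof}

\section{Remarks}

We end with three comments on the proof of Statement 1.

\begin{enumerate}
\item Its one calculation cannot be avoided. Let $d$ and $\delta$ be arbitrary
elements of a commutative ring. The proof shows that $f$ exists whenever
$\delta^2=d+1$. Conversely, let $t$ be an irreducible web, such as the Heawood
graph, and insert into one of its edges the two-legged web formed by a bigon
overlapping a quadrilateral. The result reduces both to $\delta^2t$ and to
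$(d+1)t$. So $f$ exists if and only if \eqref{key} holds.

\item The non-planar overlap needs no separate treatment. Two quadrilaterals with
exactly three common vertices form a $K_{2,3}$, whose neighbourhood has three legs.
Here $\tau$ transposes two of them. It fixes the tripod because our vertices carry
no cyclic order.

\item The bound of four legs is what makes symmetry sufficient. Two adjacent
pentagons in Kuperberg's $G_2$ calculus have six legs, and comparing their
reductions does give equations on the coefficients \cite{Kup}. We make no claim
about that case.
\end{enumerate}

\end{document}
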